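\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\z}{\zeta}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\jz}{\langle\zeta\rangle}
\newcommand{\cB}{\widetilde{\mathcal B}_\alpha}
\newcommand{\cW}{\widetilde{\mathcal W}_\alpha}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\lip}{lip}
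\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Sharp regularity of the stationary Boltzmann equation]{Sharp $W^{1,p}$ regularity of the stationary Boltzmann equation in arbitrary convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the incoming boundary value problem for the stationary Boltzmann equation with angular cutoff, in the whole range $-3<\gamma\le1$. Chen, Hsia and Kawagoe obtained $W^{1,p}$ solutions, $p<3$, for hard potentials, small Lipschitz data and convex $C^2$ domains of positive Gaussian curvature. We determine the range of $p$ for every domain: $W^{1,p}$ regularity holds for all such data if and only if the domain is convex and an explicit geometric integral is finite. Every convex domain allows $p<2$, none allows $p=3$, and every critical exponent in $[2,3]$ occurs. We also prove a pointwise gradient estimate in every convex domain. The regularity results need no smallness: they apply to nonnegative solutions of any amplitude with a Gaussian upper bound.
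\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om\subset\R^3$ be a bounded connected open set of diameter $D$. We consider the stationary Boltzmann equation with prescribed incoming data,
\begin{equation}\label{BVP}
\z\cdot\nabla_xF=Q(F,F)\ \text{ in }\Om\times\R^3,\qquad F=F_0\ \text{ on }\Gamma^-.
\end{equation}
Since the boundary may have edges, we define $\Gamma^-$ as the set of $(X,\z)\in\partial\Om\times\R^3$ such that $X+t\z\in\Om$ for all small $t>0$. The collision operator is
\[
Q(F,G):=\int\big[F(\z')G(\z_*')-F(\z)G(\z_*)\big]\,d\Pi,\qquad d\Pi:=B\,d\theta\,d\phi\,d\z_*.
\]
Here $\z'=\z+((\z_*-\z)\cdot e)e$ and $\z_*'=\z+\z_*-\z'$, and the unit vector $e$ has polar angle $\theta\in[0,\pi/2]$ and azimuth $\phi\in[0,2\pi]$ about $\z_*-\z$. Throughout we assume Grad's cutoff in the form
\begin{equation}\label{B}
B=|\z-\z_*|^\gamma b(\theta),\quad -3<\gamma\le1,\quad 0\le b(\theta)\le B_0\sin\theta\cos\theta,\quad \int_0^{\pi/2}b\,d\theta>0.
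\end{equation}

Stationary solutions near equilibrium were constructed by Guiraud \cite{Gui} in convex domains, and for diffuse reflection in general smooth domains by Esposito, Guo, Kim and Marra \cite{EGKM} and Duan, Huang, Wang and Zhang \cite{DHWZ}. Regularity depends on the geometry. For the time-dependent equation, Kim \cite{Kim} showed that non-convexity creates discontinuities, while Guo, Kim, Tonon and Trescases \cite{GKTT} proved weighted $C^1$ bounds in strictly convex domains. For the stationary equation with diffuse reflection, derivative estimates under positive curvature are in \cite{CHK19,CK22,CK24}.

For incoming data, I-K.~Chen \cite{Chen} proved interior H\"older regularity for the linearized equation, and Wu and Wang \cite{WW} did so for the nonlinear equation with soft potentials. For the linearized equation in a small convex $C^2$ domain, Chen, Hsia, Kawagoe and Su \cite{CHKS1} obtained $W^{1,p}$ regularity for $p<2$, and for $p<3$ under positive Gaussian curvature. They gave hard sphere counterexamples at the endpoints, in a domain with a flat piece and in a ball, and proposed to classify the range of $p$ by the geometry. The nonlinear problem in small, positively curved domains was treated in \cite{CHKS2}. Chen, Hsia and Kawagoe \cite{CHK} then removed the restriction on the size of the domain. Their theorem gives a weighted gradient bound and $W^{1,p}$ regularity for $p<3$. It assumes $0\le\gamma\le1$, $b=B_0\sin\theta\cos\theta$, a convex $C^2$ boundary of positive Gaussian curvature, and data small in a Lipschitz norm. Without the curvature condition, the best result we know for the nonlinear problem is due to Kawagoe \cite{Kaw}, building on \cite{CCHS}. For small data in convex $C^1$ domains it gives $H^s_x$ regularity, with $s<1$ if $\gamma\ge-2$ and $s<(4+\gamma)/2$ if $\gamma<-2$.

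In this article we reach the full derivative in both variables, for every convex domain and every $\gamma$, and we identify the exact range of $p$.

Put $M=\pi^{-3/2}e^{-|\z|^2}$, $\mu=M^{1/2}$, $F=M+\mu f$ and $F_0=M+\mu f_0$. Then \eqref{BVP} becomes
\begin{equation}\label{BVPf}
\z\cdot\nabla_xf=Lf+\Gamma(f,f)\ \text{ in }\Om\times\R^3,\qquad f=f_0\ \text{ on }\Gamma^-,
\end{equation}
where $\Gamma(g_1,g_2)=\mu^{-1}Q(\mu g_1,\mu g_2)$ and $Lf=\Gamma(\mu,f)+\Gamma(f,\mu)$. For $x\in\Om$ and $\z\ne0$ let
\[
\tau_-(x,\z):=\inf\{t>0\mid x-t\z\notin\Om\},\quad q(x,\z):=x-\tau_-(x,\z)\z,\quad d_x:=\dist(x,\partial\Om).
\]
A \emph{solution} is a bounded Borel function that satisfies \eqref{BVPf}, integrated from $q(x,\z)$ to $x$, at every $(x,\z)$ with $\z\neq0$. If $\Om$ is convex we set
\[
N(x,\z):=\min_n\frac{|n\cdot\z|}{|\z|},\qquad w(x,\z):=\frac{|\z|}{1+|\z|}N(x,\z),
\]
where $n$ runs over the outer unit normals of the supporting planes at $q(x,\z)$. For a $C^1$ boundary these are the functions used in \cite{CHK}, and so are the following spaces.

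\begin{definition}
Let $0\le\al<1/2$.
\begin{enumerate}
\item On $\Gamma^-$ or on $\Om\times\R^3$, the space $L^\infty_\al$ has the norm $\|g\|_\al:=\sup e^{\al|\z|^2}|g|$. We use the same notation for larger exponents.
\item $\cB$ consists of the $f_0\in L^\infty_\al(\Gamma^-)$ that are locally Lipschitz in $\z$ and have finite norm
\[
\|f_0\|_{\cB}:=\|f_0\|_\al+\|\nabla_\z f_0\|_\al+\sup_{\substack{(X,\z),(Y,\z)\in\Gamma^-\\X\ne Y}}e^{\al|\z|^2}\frac{|f_0(X,\z)-f_0(Y,\z)|}{|X-Y|}.
\]
\item $\cW$ has the norm $\|f\|_\al+\operatorname{ess\,sup}\,e^{\al|\z|^2}w\,(|\nabla_xf|+|\nabla_\z f|)$.
\end{enumerate}
\end{definition}

We fix $0\le\al<1/2$. Existence needs neither convexity nor regularity of the data.

\begin{theorem}\label{thm:exist}
There are $\delta_0,C_0>0$ such that, if $\|f_0\|_\al\le\delta_0$, then \eqref{BVPf} has exactly one solution with $\|f\|_\al\le C_0\delta_0$. It satisfies $\|f\|_\al\le C_0\|f_0\|_\al$, and $F\ge0$ if $F_0\ge0$.
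\end{theorem}

We call it the \emph{small solution}. For smoother domains, results of this type are in \cite{CHK,WW,Kaw}. To state the main theorem, define for convex $\Om$
\begin{equation}\label{Ip}
I_p(\Om):=\int_\Om\int_{S^2}N(x,\omega)^{-p}\,d\omega\,dx.
\end{equation}
If $\gamma\le-2$, fix any $\kappa\in(-\gamma-2,1)$. For $0<d\le D$ put
\[
\la_0(d):=\log\frac{eD}{d},\qquad
\la(d):=\begin{cases}\la_0(d),&\gamma>-2,\\ (D/d)^\kappa,&\gamma\le-2.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $\Om$ be any bounded convex domain, let $f_0\in\cB$, and let $f$ be a solution of \eqref{BVPf} of one of the following types.
\begin{enumerate}
\item[(S)] $f$ is the small solution, with $\delta_0$ decreased if necessary.
\item[(L)] $F\ge0$, $F_0\not\equiv0$, and $f\in L^\infty_{\al'}$ for some $\al'>\al$. No smallness is assumed.
\end{enumerate}
Then the following assertions hold.
\begin{enumerate}
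\item $f$ is locally Lipschitz, and there are $C,c>0$ such that almost everywhere
\begin{equation}\label{main}
|\nabla_xf|+|\nabla_\z f|\le C\Big(\frac{e^{-c\tau_-(x,\z)}}{w(x,\z)}+\la(d_x)\Big)e^{-\al|\z|^2}.
\end{equation}
\item $f\in\cW$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\partial\Om$ is $C^{1,\beta}$ for some $0<\beta\le1$, and $\gamma>-2-\beta/(1+\beta)$;
\item[(b)] $\partial\Om$ is $C^2$ with positive Gaussian curvature, and $\gamma$ is arbitrary.
\end{enumerate}
\item If $\al>0$, $1\le p<\infty$ and $I_p(\Om)<\infty$, then $f\in W^{1,p}(\Om\times\R^3)$.
\end{enumerate}
In case \textup{(S)}, the constant in \eqref{main} and the norms in \textup{(2)} and \textup{(3)} are at most $C\|f_0\|_{\cB}$, with $C$ independent of $f_0$.
\end{theorem}

Both geometric hypotheses of assertion (3) are necessary, for every kernel.

\begin{theorem}\label{thm:sharp}
Suppose that $\Om$ is the interior of its closure, and let $1\le p<\infty$. If $\Om$ is not convex, or if it is convex and $I_p(\Om)=\infty$, then there are arbitrarily small radial data $f_0=f_0(\z)\in C_c^\infty(\R^3)$, $f_0\ge0$, whose small solution does not belong to $W^{1,p}(\Om\times\R^3)$.
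\end{theorem}

The range of $p$ is therefore a purely geometric matter.

\begin{proposition}\label{prop:Ip}
Let $\Om$ be bounded and convex, and let $s\ge2$.
\begin{enumerate}
\item $I_p(\Om)<\infty$ for $p<2$, and $I_p(\Om)=\infty$ for $p\ge3$.
\item If $\partial\Om$ contains an open piece of a plane, then $I_2(\Om)=\infty$.
\item If $n\cdot(y-y')\ge c|y-y'|^s$ for all $y,y'\in\partial\Om$ and all outer normals $n$ at $y$, then $I_p(\Om)<\infty$ for $p<2+1/(s-1)$.
\item For $\Om=\{(x_1^2+x_2^2)^{s/2}+x_3^2<1\}$, we have $I_p(\Om)<\infty$ if and only if $p<\min\{3,\,2+3/(s-1)\}$.
\end{enumerate}
\end{proposition}

\begin{remark}
Positive Gaussian curvature gives Proposition \ref{prop:Ip}(3) with $s=2$, so Theorem \ref{thm:main} contains the main theorem of \cite{CHK}. The curvature condition is not needed for the bound in $\cW$, by (2a). It is not needed for the full range $p<3$ either, by Proposition \ref{prop:Ip}(4) with $s=4$. For a polyhedron the exact range is $p<2$.

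The embedding $W^{1,2s}\cap L^\infty\subset H^s$, $1/2<s<1$ (see \cite{BM}), shows that for $\al>0$ we have $f\in H^s(\Om\times\R^3)$ for all $s<1$, in every convex domain and for every $\gamma$. For the Lipschitz data considered here, this removes the threshold $(4+\gamma)/2$ of \cite{Kaw}.
\end{remark}

\begin{remark}
The term $\la(d_x)$ in \eqref{main} cannot be dropped. We show in Proposition \ref{prop:cube} that the logarithm is attained in a cube, so the bound in $\cW$ is false for general convex domains. We do not claim that the power $\kappa$, or the restriction on $\gamma$ in (2a), is optimal. Case (L) is a regularity statement only: we do not prove existence for large data.
\end{remark}

We outline the proof. The curvature condition enters \cite{CHK} through the inequality $N\ge c\,d_x^{1/2}$. We replace it by bounds on velocity averages of $1/N$, which hold in every convex domain. We never differentiate the kernel of $L$. Instead we estimate finite differences of the gain term and of the collision frequency, translating the collision variables as in \cite{WW}. Compactness of the gain term controls these differences by finitely many velocity moments of the differences of $f$, and the averaging lemma \cite{GLPS} shows that the moments are of lower order. This closes the estimate without smallness.

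The compactness of the gain term is due to Lions \cite{Lions}, and its link with the Radon transform to Lions and Wennberg \cite{Wen}; we prove the pointwise form that we need. Combining it with averaging to gain regularity goes back to Boudin and Desvillettes \cite{BD}. The existence proof follows the power compactness scheme of \cite{CP,CHK}.

\section{Preliminaries}

We write $\jz=1+|\z|$, $m=e^{-\al|\z|^2}$, $d_{x,y}=\min\{d_x,d_y\}$ and $\ell(x,\omega)=|x-q(x,\omega)|$. As functions of $x$, the symbols $\la$ and $\la_0$ mean $\la(d_x)$ and $\la_0(d_x)$. If $\gamma>-2$ we put $\kappa=1/2$. Then, in all cases,
\[
1\le\la_0\le C\la,\qquad 1\le\la(d)\le Cd^{-\kappa},\qquad \la(sd)\le Cs^{-\kappa}\la(d)\quad(0<s\le1).
\]
We fix $a\in(1,3)$ with $\max\{1,-\gamma\}<a<2$ if $\gamma>-2$, and $-\gamma<a<2+\kappa$ if $\gamma\le-2$.

\subsection{Geometric estimates}
In this subsection $\Om$ is convex. We use the following standard facts \cite{Sch}. The function $d_x$ is concave. Almost every boundary point has a unique normal. Surface area is monotone under inclusion of convex bodies. A pair $(X,\z)$ lies in $\Gamma^-$ if and only if $n\cdot\z<0$ for all outer normals $n$ at $X$. Moreover $\tau_-$ is continuous and $N$ is lower semicontinuous. Concavity and the supporting plane at $q$ give
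\begin{equation}\label{conc}
d_{x-t\z}\ge(1-t/\tau)\,d_x\quad(0\le t\le\tau\le\tau_-(x,\z)),\qquad d_x\le\ell N.
\end{equation}

For a constant $c_0>0$, specified in Section 4, put
\[
W:=1+\frac{e^{-c_0\tau_-}}{w},\qquad \cS g(x,\z):=\int_0^{\tau_-(x,\z)}e^{-c_0t}g(x-t\z,\z)\,dt.
\]
By \eqref{conc}, $w^{-1}\le(\tau_-+D)/d_x$, so that
\begin{equation}\label{Wd}
W\le C/d_x.
\end{equation}
Treating $|\z|\le1$ and $|\z|>1$ separately, and splitting the integral at $\tau/2$, we find
\begin{equation}\label{Sla}
\jz\int_0^\tau e^{-c_0t}\la\big((1-t/\tau)d\big)\,dt\le C\la(d)\qquad\text{for }0<\tau\le D/|\z|.
\end{equation}
In particular $\cS(\jz\la)\le C\la$, and likewise $\cS(\jz\la_0)\le C\la_0$.

\begin{lemma}\label{lem:geo}
For $x\in\Om$, $\z\in\R^3$, $r>0$ and $0<\delta\le D$,
\begin{gather}
\int_{S^2}\frac{d\omega}{N(x,\omega)}\le C\la_0(d_x),\qquad \int_{B(\z,r)}\frac{d\eta}{|\eta|N(x,\eta)}\le Cr^2\la_0(d_x),\label{geo1}\\
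\int_{\{y\in\Om\,\mid\,d_y\le\delta\text{ or }|x-y|\le\delta\}}\frac{\la(d_y)}{|x-y|^2}\,dy\le C\delta^{1-\kappa}\la_0(\delta).\label{geo2}
\end{gather}
The constants depend only on $\kappa$ and on the bound $D$ for the diameter.
\end{lemma}

\begin{proof}
Under $y=q(x,\omega)$ we have $d\omega=N|x-y|^{-2}d\sigma_y$. Let $\mathcal C\subset S^2$ be a cap of radius $\vartheta$. The points $q(x,\omega)$ with $\omega\in\mathcal C$ and $\ell\le R$ lie in a cylinder $Z$ of length $2R$ and radius $\vartheta R$. They belong to $\partial(\Om\cap Z)$, whose area is at most $C\vartheta R^2$. Summing over dyadic $R\in[d_x,2D]$, we get
\[
\int_{\mathcal C}N^{-1}\,d\omega\le C\vartheta\la_0(d_x).
\]
This proves the first bound in \eqref{geo1}, and the second one when $|\z|\le2r$. If $|\z|>2r$, the directions of $B(\z,r)$ fill a cap of radius $Cr/|\z|$, and the radial integral is at most $2r|\z|$.

The inner parallel surfaces of $\Om\cap B(x,r)$ have area at most $4\pi r^2$. Hence $\{y\in\Om\cap B(x,r)\mid d_y\le s\}$ has volume at most $4\pi r^2\min\{r,s\}$. So the integral of $d_y^{-\kappa}$ over $\Om\cap B(x,r)$ is at most $Cr^{3-\kappa}$, and the part where $d_y\le\delta$ is at most $Cr^2\delta^{1-\kappa}$. A dyadic sum in $r$ gives \eqref{geo2}.
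\end{proof}

The next lemma is used only for Theorem \ref{thm:main}(2).

\begin{lemma}\label{lem:smooth}
\textup{(i)} If $\partial\Om$ is $C^{1,\beta}$, then $\cS\big(d_x^{-\beta/(1+\beta)}\big)\le C/(|\z|N)$.

\textup{(ii)} If $\partial\Om$ is $C^2$ with positive Gaussian curvature, there is $c_1>0$ such that $A_x(\eta):=|\eta|N(x,\eta)$ satisfies $A_x(\eta)\ge c_1A_x(\z)$ whenever $|\eta-\z|\le c_1A_x(\z)$.
\end{lemma}

\begin{proof}
(i) Let $\omega=\z/|\z|$. Near $q$, the boundary is a graph over the tangent plane with height at most $C|y|^{1+\beta}$. Hence $B(q+t\omega,tN/2)\subset\Om$ for $t=cN^{1/\beta}$. On the whole chord through $x$, the concave function $d$ therefore lies above a tent function of height $cN^{(1+\beta)/\beta}$. The integral of $d^{-\beta/(1+\beta)}$ over the chord is thus at most $C/N$.

(ii) The normal $n(\cdot)$ is Lipschitz, and $n(y)\cdot(y-y')\ge c|y-y'|^2$ for $y\in\partial\Om$ and $y'\in\overline\Om$. With $y=q$ and $y'=x$ this gives $\ell\le CN$, and so $d_x\le CN^2$. Let $\bar x$ be a boundary point nearest to $x$, and let $\bar n=n(\bar x)$. Then $|\bar n-n(q)|\le C\ell$. With $y=\bar x$ and $y'=q$ we get $\ell^2\le C(d_x+\ell|\bar n\cdot\omega|)$, so that $\ell\le C(d_x^{1/2}+|\bar n\cdot\omega|)$. Together these bounds show that $N(x,\omega)$ is comparable to $d_x^{1/2}+|\bar n\cdot\omega|$. Hence $A_x(\eta)$ is comparable to the norm $d_x^{1/2}|\eta|+|\bar n\cdot\eta|\le C|\eta|$, and the claim follows from the triangle inequality.
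\end{proof}

\subsection{The estimates for the collision operator}
Put
\[
\Gamma_+(g_1,g_2):=\int\mu(\z_*)g_1(\z')g_2(\z_*')\,d\Pi,\qquad \nu[g]:=\int\mu(\z_*)g(\z_*)\,d\Pi,\qquad\nu:=\nu[\mu].
\]
Then $\nu$ is comparable to $\jz^\gamma$, and
\[
\Gamma(g_1,g_2)=\Gamma_+(g_1,g_2)-g_1\nu[g_2],\quad L=-\nu+K,\quad Kg=\Gamma_+(\mu,g)+\Gamma_+(g,\mu)-\mu\nu[g].
\]
We use Carleman's representation in polar form:
\begin{equation}\label{Carl}
\z'=\z+re,\quad \z_*'=\z+se',\quad \z_*=\z+re+se',\quad d\Pi=\Theta(r,s)\,dr\,ds\,de'\,de.
\end{equation}
Here $r,s>0$, $e\in S^2$, $e'$ runs over the unit circle orthogonal to $e$, and
\[
\Theta(r,s)=(r^2+s^2)^{\frac{\gamma+1}2}\,b\big(\arctan(s/r)\big)\le B_0\,rs\,(r^2+s^2)^{\frac{\gamma-1}2}.
\]
Indeed, $(r,s)=|\z_*-\z|(\cos\theta,\sin\theta)$, and for fixed $\theta$ the passage to the frame $(e,e')$ preserves the invariant measure on orthonormal pairs.

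For $G\ge0$ and $0<\ep\le1$ define
\begin{gather*}
\cM G(\z):=\int e^{-|\z_*|^2/4}\big[G(\z')+G(\z_*')+G(\z_*)\big]\,d\Pi,\\
\cK_\ep G(\z):=\int_{|\z-\eta|<\ep}\frac{G(\eta)}{|\z-\eta|^a}\,d\eta.
\end{gather*}

\begin{lemma}\label{lem:split}
If $0\le G(\rho\omega)\le(1+\rho^{-1})P(\omega)$ for $\rho>0$ and $\omega\in S^2$, then
\[
\cM G\le C\cK_\ep G+C_\ep\jz\|P\|_{L^1(S^2)},
\]
with $C$ independent of $\ep$.
\end{lemma}

\begin{proof}
Let $r=|\eta-\z|$ and $e=(\eta-\z)/r$. By \eqref{Carl}, the first two terms of $\cM$ have kernels bounded by
\[
\frac Cr\int_{z\perp e}(r^2+|z|^2)^{\frac{\gamma-1}2}e^{-|\eta+z|^2/4}\,dz\le C\big(r^{-a}\one_{r<1}+r^{-1}\big)e^{-(\eta\cdot e)^2/4}.
\]
The third has kernel $Cr^\gamma e^{-|\eta|^2/4}$. For $r<\ep$ all three are at most $Cr^{-a}$. For $r\ge\ep$ the third is at most $C_\ep\jz e^{-|\eta|^2/8}$, which is harmless. It remains to show, for $\eta=\rho\omega$ with $\omega$ fixed, that
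\begin{equation}\label{radial}
\int_{\{\rho>0\,\mid\,r\ge\ep\}}\frac{\rho(1+\rho)}{r}\,e^{-(\eta\cdot e)^2/4}\,d\rho\le C_\ep\jz.
\end{equation}
Put $u=\z\cdot\omega$ and $v=|\z-u\omega|$. Then $r^2=(\rho-u)^2+v^2$ and $\eta\cdot e=\rho(\rho-u)/r$. Where $|\rho-u|\ge v$ we have $(\eta\cdot e)^2\ge\rho^2/2$, and this part contributes at most $C_\ep$. Where $|\rho-u|<v$ we have $\rho\le2|\z|$, and the integrand is at most
\[
2\jz\,\frac\rho v\exp\Big(-\frac{\rho^2(\rho-u)^2}{8v^2}\Big).
\]
For $\rho\ge3u/4$ substitute $t=\rho(\rho-u)/v$, and note that $dt/d\rho\ge2\rho/(3v)$. For $\rho<3u/4$ use $|\rho-u|\ge\rho/3$ and substitute $t=\rho^2/v$. Both parts are at most $C\jz$.
\end{proof}

\begin{corollary}\label{cor:W}
If $\Om$ is convex, then $\cK_1W+\cM W\le C\jz\la(d_x)$.
\end{corollary}

\begin{proof}
For $r\le1$, \eqref{Wd} and \eqref{geo1} give $\int_{B(\z,r)}W\,d\eta\le C\jz\min\{r^2\la_0,r^3/d_x\}$. Multiply by $r^{-a}$ and sum over dyadic $r$. The sum is at most $C\jz\la_0$ if $a<2$, and at most $C\jz d_x^{2-a}\la_0$ if $a>2$. Now apply Lemma \ref{lem:split} with $P=2/N$.
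\end{proof}

\subsection{Regularizing effect of the gain term}
Gaussian weights are not stable under translation, so we truncate them. For $1\le T\le\infty$ let $m_T=\exp(-\al\min\{|\z|^2,T\})\ge m$. Conservation of energy, and the Lipschitz constant $2\sqrt T$ of $\min\{|\z|^2,T\}$, give
\begin{equation}\label{mT}
m_T(\z')m_T(\z_*')\le m_T(\z),\qquad m_T(\z+k)\le3m_T(\z)\quad\text{if }|k|^2\le1/T.
\end{equation}
Given $\chi=\Lambda_1\one_{|\z|\le R_1}+\ep_1$ with $\Lambda_1,R_1\ge1$ and $\ep_1>0$, define the sublinear operator
\[
\cQ(g):=\sup_{|v|\le\chi m_T}\big(|\Gamma_+(v,g)|+|\Gamma_+(g,v)|\big)+\chi m_T|\nu[g]|.
\]
By \eqref{mT} and a translation of $(\z,\z_*)$, for $|k|\le1$ we have
\begin{equation}\label{QM}
|g|\le m_T\,G(\cdot+k)\quad\Longrightarrow\quad \cQ(g)(\z)\le C(\Lambda_1+\ep_1)\,m_T(\z)\,\cM G(\z+k).
\end{equation}
Fix a sequence $\varphi_i\in C_c^\infty(\R^3)$ that is dense in $L^1(\R^3)$, and put
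\[
[g]_j:=j\sum_{i\le j}\Big|\int g\varphi_i\,d\eta\Big|.
\]

\begin{lemma}\label{lem:comp}
Let $|g|\le Ym_T$ with a constant $Y$. In the following, $C_1$ depends only on $B$, and $j$ is independent of $g$, $Y$ and $T$.
\begin{enumerate}
\item[(i)] $\cQ(g)\le C_1(\Lambda_1R_1+\ep_1\jz)Ym_T$.
\item[(ii)] For any $\ep,R>0$ there is $j$ such that $\cQ(g)\le(\ep Y+[g]_j)m_T$ for $|\z|\le R$.
\item[(iii)] There is $j$ such that $\cQ(g)\le(2C_1\ep_1Y+[g]_j)\jz m_T$ for all $\z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Under the measure $\sin\theta\cos\theta\,d\theta\,d\phi$, both $\z'$ and $\z_*'$ are uniformly distributed on the sphere with diameter $[\z,\z_*]$. The fraction of this sphere inside $B(0,R_1)$ is at most $\min\{1,2R_1/|\z-\z_*|\}$. Hence
\[
\int\mu(\z_*)\big(\one_{|\z'|\le R_1}+\one_{|\z_*'|\le R_1}\big)\,d\Pi\le CR_1.
\]
Since also $\int\mu(\z_*)\,d\Pi\le C\jz$, (i) follows from \eqref{mT}.

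(ii) We may take $Y=1$. On $|\z|\le R$ the weight $m_T$ is bounded below uniformly in $T$, and $\cQ(g)$ is bounded. If the claim failed for every $j$, we would find $|g_j|\le1$, uniformly bounded $v_j$, and $|\z_j|\le R$, such that $[g_j]_j\le C$ and
\begin{equation}\label{contra}
|\Gamma_+(v_j,g_j)(\z_j)|+|\Gamma_+(g_j,v_j)(\z_j)|+|\nu[g_j](\z_j)|\ge c>0.
\end{equation}
Then $g_j\to0$ weakly-$*$ in $L^\infty$, and we may assume that $\z_j$ converges. The kernels $|\z_j-\cdot|^\gamma\mu$ converge in $L^1$, so $\nu[g_j](\z_j)\to0$.

Let $\mathcal Fg(e)=\int_{e'\perp e}g(e')\,de'$ be the Funk transform. By the Funk--Hecke formula it acts on spherical harmonics of degree $l$ as multiplication by $2\pi P_l(0)$, where $P_l$ is the Legendre polynomial. Since $P_l(0)\to0$, it is self-adjoint and compact on $L^2(S^2)$. As $\mu(\z)\mu(\z_*)=\mu(\z')\mu(\z_*')$, \eqref{Carl} gives
\[
\mu(\z)\Gamma_+(v,g)(\z)=\iint\Theta(r,s)\big\langle(\mu v)(\z+r\,\cdot),\,\mathcal F[(\mu g)(\z+s\,\cdot)]\big\rangle_{L^2(S^2)}\,dr\,ds.
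\]
For our sequence the inner product is at most $Ce^{-(r^2+s^2)/4}$. Since $\gamma>-3$, $\Theta$ is integrable against this weight. By approximation we may therefore take $\Theta=\Theta_1(r)\Theta_2(s)$ with $\Theta_i\in C_c(0,\infty)$. The functions $\int\Theta_2(s)(\mu g_j)(\z_j+s\,\cdot)\,ds$ tend to $0$ weakly in $L^2(S^2)$, so their Funk transforms tend to $0$ strongly. Thus $\Gamma_+(v_j,g_j)(\z_j)\to0$, and in the same way $\Gamma_+(g_j,v_j)(\z_j)\to0$. This contradicts \eqref{contra}.

(iii) Use (i) for $|\z|\ge\Lambda_1R_1/\ep_1$ and (ii) otherwise.
\end{proof}

Since $\al<1/2$, for any $\ep_1>0$ we have $\mu\le\chi m$ with $\Lambda_1=1$ and $R_1$ large, and then $|Kg|\le\cQ(g)$. Hence for every $\ep>0$ there are $C_\ep$ and $j$ such that $|g|\le Ym_T$ implies
\begin{equation}\label{K}
|Kg|\le(\ep\jz+C_\ep)Ym_T,\qquad |Kg|\le(\ep Y+[g]_j)\jz m_T.
\end{equation}

We use the averaging lemma \cite{GLPS} in the following form. If $\varphi$ is bounded and supported in $B(0,R)$, then
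\begin{equation}\label{avg}
\Big\|\int g\varphi\,d\eta\Big\|_{H^{1/2}(\R^3)}\le C_\varphi\big(\|g\|_{L^2(\R^3\times B(0,R))}+\|\eta\cdot\nabla_xg\|_{L^2(\R^3\times B(0,R))}\big).
\end{equation}
Finally, for $P\ge0$ on a bounded open set $U\ni x$ with exit time $\tau$, polar coordinates give
\begin{equation}\label{polar}
\int_{|\eta|\le R}\int_0^{\tau(x,\eta)}P(x-t\eta)\,dt\,d\eta\le\frac{R^2}2\int_U\frac{P(y)}{|x-y|^2}\,dy.
\end{equation}

\section{Existence theory}

In this section $\Om$ need not be convex. Let $\cY$ be the space of Borel functions with finite norm $\|g\|_\cY=\|g/\jz\|_\al$, and put
\[
Jf_0:=e^{-\nu\tau_-}f_0(q,\z),\qquad S_\Om g:=\int_0^{\tau_-}e^{-\nu t}g(x-t\z,\z)\,dt.
\]
Since $\tau_-\le D/|\z|$ and $\nu\ge c$ for $|\z|\le1$, the operator $S_\Om:\cY\to L^\infty_\al$ is bounded. By \eqref{mT}, $K$ and $\Gamma$ are bounded from $L^\infty_\al$ to $\cY$.

\begin{lemma}\label{lem:lin}
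The operator $Id-KS_\Om$ has a bounded inverse on $\cY$.
\end{lemma}

\begin{proof}
By the Fredholm alternative for power compact operators \cite[Theorem 1.1]{CHK}, it suffices to show that $(KS_\Om)^2$ is compact and that $Id-KS_\Om$ is injective.

{\sc Step 1: compactness.} Let $g_n$ be bounded in $\cY$. After passing to a subsequence and subtracting its weak-$*$ limit, we may assume $g_n\rightharpoonup0$. Then $f_n=S_\Om g_n$ tends weakly to $0$, and $\z\cdot\nabla_xf_n$ is locally bounded. By \eqref{avg} and Rellich's theorem, $[f_n(y,\cdot)]_j\to0$ in $L^2_{\rm loc}(\Om)$ for each $j$. These functions are uniformly bounded, so they also tend to $0$ in $L^4(\Om)$. By \eqref{K} and \eqref{polar}, for $\varphi\in C_c^\infty(\R^3)$ and $\ep>0$ there is $j$ such that
\[
\Big|\int(S_\Om Kf_n)(x,\eta)\varphi(\eta)\,d\eta\Big|\le C_\varphi\int_\Om\frac{\ep+[f_n(y,\cdot)]_j}{|x-y|^2}\,dy.
\]
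By H\"older's inequality the left side tends to $0$ uniformly in $x$. Using \eqref{K} once more, we get $KS_\Om Kf_n\to0$ in $\cY$.

{\sc Step 2: injectivity.} Let $g=KS_\Om g$, so that $f=S_\Om g$ solves $f=S_\Om Kf$. Apply the first bound of \eqref{K} with $1/4$ in place of $\al$ and with $T<\infty$. It gives $|f|/m_T\le\frac12\sup(|f|/m_T)$ for $|\z|\ge R$, with $R$ independent of $T$. Letting $T\to\infty$, we obtain $f\in L^\infty_{1/4}$.

Along each characteristic, $f$ starts from $0$ and $fLf$ is the derivative of $f^2/2$. Hence $\iint fLf\,dx\,d\z\ge0$. On the other hand, with $u=f/\mu$,
\[
\int fLf\,d\z=-\frac14\iint M(\z)M(\z_*)\big(u(\z')+u(\z_*')-u(\z)-u(\z_*)\big)^2\,d\Pi\,d\z.
\]
So the bracket vanishes almost everywhere. Thus $Lf=0$, and therefore $f=0$, almost everywhere. Then $Kf(y,\cdot)\equiv0$ for almost every $y$. By \eqref{polar}, for every $x$ we have $f(x,\cdot)=0$ almost everywhere. Hence $g=Kf\equiv0$.
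\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
A function $f\in L^\infty_\al$ is a solution if and only if $f=Jf_0+S_\Om g$ with $g=Kf+\Gamma(f,f)$. By Lemma \ref{lem:lin} this is equivalent to
\begin{equation}\label{fix}
f=Jf_0+S_\Om g,\qquad g=(Id-KS_\Om)^{-1}\big(KJf_0+\Gamma(f,f)\big).
\end{equation}
For large $C_0$ and small $\delta_0$, the right side is a contraction of the ball $\|f\|_\al\le C_0\delta_0$, and it preserves the ball of radius $C_0\|f_0\|_\al$.

Let $F_0\ge0$ and $u=\mu+f$. Then $\z\cdot\nabla_xu+\nu[u]u=\Gamma_+(u,u)$, and $\nu[u]\ge\nu/2$ for small $\delta_0$. Given $\ep_1>0$, we have $|u|\le(\one_{|\z|\le R_1}+\ep_1)m$ for a suitable $R_1$ and all small $\delta_0$. Since $\Gamma_+(u,u)\ge-\Gamma_+(u_+,u_-)-\Gamma_+(u_-,u_+)$, Lemma \ref{lem:comp}(i) gives
\[
u_-\le\frac D{|\z|}C_1(R_1+\ep_1\jz)\|u_-\|_\al\,m\le\frac12\|u_-\|_\al\,m\qquad(|\z|\ge R),
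\]
if $\ep_1$ is small and $R$ is large. For small $\delta_0$ we have $u>0$ on $|\z|\le R$. Hence $u_-=0$.
\end{proof}

Our counterexamples use data concentrated on a small set of velocities.

\begin{lemma}\label{lem:thin}
Let $\vartheta>0$. Let $f_0=\delta\psi(\z)$, where $0\le\psi\le1$ and $\psi$ is supported in $B(0,2)$. If $\delta$ and the measure of the support of $\psi$ are small enough, then
\[
|f-Jf_0|\le\vartheta\delta m,\qquad |\z\cdot\nabla_xf+\nu Jf_0|\le\vartheta\delta\jz m.
\]
\end{lemma}

\begin{proof}
By the second bound of \eqref{K}, $\|KJf_0\|_\cY/\delta$ tends to $0$ with the measure of the support. So in \eqref{fix} we have $\|g\|_\cY\le C\|KJf_0\|_\cY+C\delta^2$, which is an arbitrarily small multiple of $\delta$. Finally, $\z\cdot\nabla_xf=g-\nu f$.
\end{proof}

\section{Differentiability}

From now on $\Om$ is convex, except in the last part of the proof of Theorem \ref{thm:sharp}. For $z=(x,\z)$ and $\tilde z=(\tilde x,\tilde\z)=(x+h,\z+k)$ we put $H=|h|+|k|$ and
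\[
\lip f(z):=\limsup_{\tilde z\to z}\frac{|f(\tilde z)-f(z)|}{H}.
\]
If $f$ is locally Lipschitz, $\lip f$ is comparable to $|\nabla_xf|+|\nabla_\z f|$ almost everywhere. The following a priori estimate is the core of the paper.

\begin{proposition}\label{prop:apriori}
For all $\Lambda\ge1$ and $\nu_0>0$ there is $\ep_*\in(0,1]$ with the following property. Let $f$ be a solution with $f_0\in\cB$ such that, for some $R_0\ge1$,
\begin{equation}\label{hyp}
|f|\le(\Lambda\one_{|\z|\le R_0}+\ep_*)m,\qquad \nu+\nu[f]\ge\nu_0\ \text{ for }|\z|\le1.
\end{equation}
Put $c_0=\nu_0/2$ and $\cD=\|f\|_\al+\|f_0\|_{\cB}$. Then $f$ is locally Lipschitz, and $G:=m^{-1}\lip f$ satisfies
\begin{gather}
G\le C\cD\big(W+\cS(\jz\la)\big)\le C\cD(W+\la),\label{G1}\\
G\le C_\ep\cD\big(w^{-1}+\cS(\jz\la_0)\big)+C\,\cS\cK_\ep G\qquad(0<\ep\le1).\label{G2}
\end{gather}
The constants depend on $f$ only through $\Lambda$, $\nu_0$ and $R_0$, and $C$ does not depend on $\ep$.
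\end{proposition}

Write the equation as
\[
\z\cdot\nabla_xf+\bar\nu f=A,\qquad \bar\nu:=\nu+\nu[f],\qquad A:=Kf+\Gamma_+(f,f).
\]
We always take $|k|\le1$ and $T=|k|^{-2}$, so that $m_T=m$ when $k=0$. Let $\chi=(3\Lambda+1)\one_{|\z|\le R_1}+4\ep_*$, where $R_1\ge R_0+1$ is so large that $\mu\le\ep_*m$ for $|\z|>R_1$. By \eqref{mT},
\begin{equation}\label{uchi}
\mu+|f(x,\cdot+k)|\le\chi m_T\qquad\text{for all }x\in\Om.
\end{equation}
We shall estimate the differences of the coefficients,
\[
\Delta(z,\tilde z):=|A(\tilde z)-A(z)|+\chi(\z)m(\z)\,\big|\nu[f](\tilde z)-\nu[f](z)\big|.
\]

\subsection{Comparison of two characteristics}
Let $z_t=(x-t\z,\z)$ and $\tilde z_t=(\tilde x-t\tilde\z,\tilde\z)$, and put
\[
\tau=\min\{\tau_-(z),\tau_-(\tilde z)\},\qquad E(t)=\exp\Big(-\int_0^t\bar\nu(\tilde z_s)\,ds\Big).
\]
Subtracting the equations along the two characteristics, we obtain
\begin{multline}\label{ident}
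f(\tilde z)-f(z)=E(\tau)\big[f(\tilde z_\tau)-f(z_\tau)\big]\\
+\int_0^\tau E(t)\big\{A(\tilde z_t)-A(z_t)-f(z_t)\big(\bar\nu(\tilde z_t)-\bar\nu(z_t)\big)\big\}\,dt,
\end{multline}
where $f=f_0$ on $\Gamma^-$. We have $E(t)\le Ce^{-\nu_0t}$. For $|\tilde\z|\le1$ this is \eqref{hyp}. Otherwise it follows from $|\bar\nu|\le C\Lambda\langle\tilde\z\rangle$ and $t\le D/|\tilde\z|$. Hence $(1+t)E(t)\le Ce^{-c_0t}$, and by \eqref{Sla}
\begin{equation}\label{C2}
\jz\int_0^\tau(1+t)E(t)\,\la\big((1-t/\tau)d\big)\,dt\le C_2\la(d).
\end{equation}
The constant $C_2$ depends on $\Lambda$ and $\nu_0$, but not on $R_0$ or $\ep_*$. We now fix
\[
\ep_*:=\min\{1,\,(64C_1C_2)^{-1}\}.
\]

\begin{lemma}\label{lem:transport}
We have
\[
|f(\tilde z)-f(z)|\le C\cD H\,m_T(\z)\big(W(z)+W(\tilde z)\big)+\int_0^\tau E(t)\Delta(z_t,\tilde z_t)\,dt.
\]
\end{lemma}

\begin{proof}
A translation of $\z_*$ gives $|\nu(\tilde\z)-\nu(\z)|\le C|k|\jz$. This difference contributes at most $C\cD|k|m$ to \eqref{ident}. By symmetry, it remains to assume $\tau=\tau_-(z)$ and to prove
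\begin{equation}\label{bdry}
|f(\tilde z_\tau)-f_0(q,\z)|\le C\cD(1+\tau)H\,m_T(\z)/w(z),\qquad q=q(z).
\end{equation}
Let $N=N(z)$. If $|k|\ge|\z|N/2$, then \eqref{bdry} follows from the bound $C\cD m_T$ for the left side.

Otherwise $n\cdot\tilde\z\le-|\z|N/2$ for every outer normal $n$ at $q$, so the segment from $(q,\z)$ to $(q,\tilde\z)$ lies in $\Gamma^-$. The point $y=\tilde x-\tau\tilde\z$ satisfies $|y-q|\le(1+\tau)H$. Write $\tilde q=q(\tilde z)=y-s\tilde\z$ with $s\ge0$. From $n\cdot(\tilde q-q)\le0$ we get
\[
s\le\frac{2(1+\tau)H}{|\z|N},\qquad |\tilde q-q|\le\frac{C(1+\tau)H}{N}.
\]
The equation gives $|f(y,\tilde\z)-f_0(\tilde q,\tilde\z)|\le C\cD s\jz m_T$. Passing through $(q,\tilde\z)$, we get $|f_0(\tilde q,\tilde\z)-f_0(q,\z)|\le C\cD(|\tilde q-q|+|k|)m_T$. This proves \eqref{bdry}.
\end{proof}

\subsection{Differences of the collision term}
Fix $x$, $\tilde x$ and $k$, and put $g(\eta)=f(\tilde x,\eta+k)-f(x,\eta)$. In the integrals defining $A(\tilde z)$ and $\nu[f](\tilde z)$, translate $\z_*$ by $k$. This translates $\z'$ and $\z_*'$ by $k$ and leaves $d\Pi$ unchanged. Then replace each factor $\mu(\cdot+k)$ by $\mu$, using $|\mu(\cdot+k)-\mu|\le C|k|\min\{m,e^{-|\cdot|^2/4}\}$. With $u=\mu+f(x,\cdot)$ and $\tilde u=\mu+f(\tilde x,\cdot+k)$, we obtain
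\begin{align*}
A(\tilde z)-A(z)&=\Gamma_+(\tilde u,g)+\Gamma_+(g,u)-\mu\nu[g]+O(\cD|k|\jz m_T),\\
\nu[f](\tilde z)-\nu[f](z)&=\nu[g]+O(\cD|k|\jz).
\end{align*}
By \eqref{uchi}, it follows that
\begin{equation}\label{DQ}
\Delta(z,\tilde z)\le C\cD|k|\jz m_T+2\cQ(g).
\end{equation}

\begin{lemma}\label{lem:coll}
Suppose that, for a number $Y\ge0$ and almost every $\eta$,
\[
|g(\eta)|\le Hm_T(\eta)\big\{C\cD\big(W(x,\eta)+W(\tilde x,\eta+k)\big)+C_2Y\la(d_{x,\tilde x})\big\}.
\]
Then there is $j$, independent of $x,\tilde x,k,Y$ and $f$, such that for all $\z$
\begin{equation}\label{coll}
\frac{\Delta(z,\tilde z)}{H\jz m_T}\le\Big(C\cD+\frac Y4\Big)\la(d_{x,\tilde x})+\frac{2[g]_j}{H}.
\end{equation}
For $|\z|\le R$ one may replace $Y/4$ by $\ep Y$ for any $\ep>0$, with $j$ and $C$ depending on $\ep$ and $R$.
\end{lemma}

\begin{proof}
Split $g=g_1+g_2$, where $g_1$ is bounded by the terms with $W$ and $g_2$ by the term with $Y$. By \eqref{QM} and Corollary \ref{cor:W}, $\cQ(g_1)\le C\cD H\jz m_T\la(d_{x,\tilde x})$. By \eqref{geo1}, $[g_1]_j\le C_j\cD H\la(d_{x,\tilde x})$. Apply Lemma \ref{lem:comp}(iii) or (ii) to $g_2$, use $[g_2]_j\le[g]_j+[g_1]_j$, and insert the result in \eqref{DQ}. In case (iii) the coefficient of $Y$ is $16C_1C_2\ep_*\le1/4$.
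\end{proof}

\subsection{The proof of Proposition \ref{prop:apriori}}

{\sc Step 1: differences in $x$.} Fix $h\ne0$ and take $k=0$. The set $\Om_h=\Om\cap(\Om-h)$ is convex, its exit time is $\tau$, and the distance to its boundary is $\bar d(x)=d_{x,x+h}$. Put $\bar\la=\la(\bar d)$ and
\[
X:=\sup_{x\in\Om_h,\ \z}\frac{\Delta\big((x,\z),(x+h,\z)\big)}{|h|\,\bar\la(x)\jz m}.
\]
This number is finite, because $\Delta\le C\jz m$. We claim that $X\le C\cD$, uniformly in $h$.

Let $g=(f(\cdot+h,\cdot)-f)/|h|$. By Lemma \ref{lem:transport}, \eqref{conc} and \eqref{C2},
\begin{equation}\label{gx}
|g(x,\eta)|\le m\big\{C\cD\big(W(x,\eta)+W(x+h,\eta)\big)+C_2X\bar\la(x)\big\}.
\end{equation}
So Lemma \ref{lem:coll} applies, and for a fixed $j$ it gives
\begin{equation}\label{X}
X\le C\cD+\frac X4+2\sup_x\frac{[g(x,\cdot)]_j}{\bar\la(x)}.
\end{equation}
Choose $R$ so that $\varphi_1,\dots,\varphi_j$ are supported in $B(0,R)$. Integrate Lemma \ref{lem:transport} against these functions, and use \eqref{geo1}, \eqref{polar} and the last part of Lemma \ref{lem:coll}. For every $\ep>0$ we find $j'$ such that
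\[
[g(x,\cdot)]_j\le C\cD\bar\la(x)+C\int_{\Om_h}\frac{(C_\ep\cD+\ep X)\bar\la(y)+[g(y,\cdot)]_{j'}}{|x-y|^2}\,dy,
\]
with $C$ independent of $\ep$. By \eqref{geo2} for $\Om_h$ with $\delta=D$, the integral of $\bar\la(y)|x-y|^{-2}$ is bounded. Fix $\ep$ so that the term with $\ep X$ is at most $X/24$. This fixes $j'$.

By \eqref{gx}, $[g(y,\cdot)]_{j'}\le C(\cD+X)\bar\la(y)$. So by \eqref{geo2} we can fix $\delta>0$ such that the region where $\bar d(y)\le\delta$ or $|x-y|\le\delta$ contributes at most $(\cD+X)/24$. Thus
\begin{equation}\label{mom}
[g(x,\cdot)]_j\le C\cD\bar\la(x)+\frac X{12}+C\int_{\{\bar d>\delta\}}[g(y,\cdot)]_{j'}\,dy.
\end{equation}

To bound the last integral, let $\psi=\min\{1,(2\bar d/\delta-1)_+\}$ and $\rho_i=\psi\int g\varphi_i\,d\eta$ for $i\le j'$. On the support of $\psi$ we have $|g|\le C(\cD+X)m$, by \eqref{gx} and \eqref{Wd}. The equation gives $|\eta\cdot\nabla_xg|\le\Delta/|h|+C\langle\eta\rangle|g|$. Hence \eqref{avg}, applied to $\psi g$, yields
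\[
\|\rho_i\|_{H^{1/2}}\le C(\cD+X).
\]
On the other hand, $\rho_i$ is the product of the Lipschitz function $\psi$ and a difference quotient of $\one_\Om\int f\varphi_i\,d\eta$. Therefore $\|\rho_i\|_{H^{-1}}\le C\cD$. By interpolation,
\[
\|\rho_i\|_{L^2}\le C(\cD+X)^{2/3}\cD^{1/3}.
\]
By Young's inequality, the last term of \eqref{mom} is at most $C\cD+X/24$. Now \eqref{X} gives $X\le C\cD+X/2$, which proves the claim.

{\sc Step 2: differences in $\z$.} Fix $0<|k|\le1$, take $h=0$, and put
\[
Y:=\sup_{x,\z}\frac{\Delta\big((x,\z),(x,\z+k)\big)}{|k|\,\la(d_x)\jz m_T}<\infty.
\]
The positions of $z_t$ and $\tilde z_t$ differ by $tk$. Passing through the point $(x-t\z-tk,\z)$ and using Step 1, we get
\[
\Delta(z_t,\tilde z_t)\le(C\cD t+Y)\,|k|\,\la\big((1-t/\tau)d_x\big)\jz m_T.
\]
By Lemma \ref{lem:transport} and \eqref{C2}, the function $g=f(x,\cdot+k)-f(x,\cdot)$ satisfies the hypothesis of Lemma \ref{lem:coll}, with $Y+C\cD$ in place of $Y$. Moving the translation onto $\varphi_i$ shows that $[g]_j\le C\cD|k|$. Hence $Y\le C\cD+Y/4$, and so $Y\le C\cD$.

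{\sc Step 3: passage to derivatives.} Steps 1 and 2 give
\begin{equation}\label{Dfinal}
\Delta(z,\tilde z)\le C\cD H\la(d_{x,\tilde x})\jz m_T.
\end{equation}
By Lemma \ref{lem:transport}, \eqref{C2} and \eqref{Wd}, it follows that $|f(\tilde z)-f(z)|\le C\cD Hm_T/d_{x,\tilde x}$. So $f$ is locally Lipschitz, once it is extended to $\z=0$ by continuity. Put
\[
\Psi(z):=m^{-1}\limsup_{\tilde z\to z}\Delta(z,\tilde z)/H.
\]
Then $\Psi\le C\cD\jz\la$. Divide Lemma \ref{lem:transport} by $H$ and let $\tilde z\to z$. The function $W$ is upper semicontinuous, and the integrands are uniformly integrable by \eqref{Dfinal} and \eqref{conc}. Fatou's lemma gives
\begin{equation}\label{GPsi}
G\le C\cD W+C\cS\Psi.
\end{equation}
This proves \eqref{G1}. Similarly, \eqref{DQ}, \eqref{QM} and the local Lipschitz bound give $\Psi\le C\cD\jz+C\cM G$. By \eqref{G1}, Lemma \ref{lem:split} applies to $G(x,\cdot)$ with
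\[
P(\omega)=C\cD\Big(\frac1{N(x,\omega)}+\int_0^{\ell(x,\omega)}\la(d_{x-r\omega})\,dr\Big).
\]
Lemma \ref{lem:geo} gives $\|P\|_{L^1}\le C\cD\la_0$. Hence
\begin{equation}\label{Psi}
\Psi\le C_\ep\cD\jz\la_0+C\cK_\ep G.
\end{equation}
Together with \eqref{GPsi}, this is \eqref{G2}. \qed

\section{Regularity for the nonlinear case}

\subsection{The pointwise estimate}
To apply Proposition \ref{prop:apriori} to large solutions, we need a lower bound on the collision frequency. It follows from the classical spreading property of the gain term; see \cite{PW,Bri}.

\begin{lemma}\label{lem:lower}
In case \textup{(L)}, $\nu+\nu[f]\ge\nu_0>0$ for $x\in\Om$ and $|\z|\le1$.
\end{lemma}

\begin{proof}
We have $\z\cdot\nabla_xF+\bar\nu F=Q_+(F,F)\ge0$, where $Q_+$ is the gain part of $Q$ and $0\le\bar\nu\le C\jz$. The function $F_0(q(x,\z),\z)$ is continuous and not identically zero. Hence $F$ has a positive lower bound on a product $B(x_0,r_0)\times V$, where $V=B(\z_0,\rho)$.

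Choose $c\in(0,1/2)$ such that $\Theta$ has positive integral over $[c,1/2]^2$. Let $R=|\z-\z_0|\le(1+c/8)\rho$, $r\in[c\rho,\rho/2]$ and $e\cdot(\z_0-\z)\ge R/2$. Then $|\z+re-\z_0|^2\le R^2-rR+r^2<\rho^2$. The orthonormal pairs $(e,e')$ whose two members both satisfy this angle condition have measure bounded below. By \eqref{Carl}, $Q_+(\one_V,\one_V)$ has a positive lower bound on $V'=B(\z_0,(1+c/8)\rho)$. Integrating the equation over a short time, we obtain a positive lower bound for $F$ on $B(x_0,r_0/2)\times(V'\setminus\{0\})$.

After finitely many steps, the ball of velocities contains $\{|\z|\le2\}$. By convexity, every $x\in\Om$ sees the remaining ball around $x_0$ under a solid angle that is bounded below. So $F(x,\cdot)$ is bounded below on a subset of $\{1\le|\z|\le2\}$ whose measure is bounded below, uniformly in $x$. Since $\bar\nu=\int F(\z_*)\,d\Pi$, the lemma follows.
\end{proof}

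\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
In case (S), take $\Lambda=R_0=1$ and $\nu_0=\frac12\inf_{|\z|\le1}\nu$. Then \eqref{hyp} holds for small $\delta_0$, and $\cD\le C\|f_0\|_{\cB}$. In case (L), take $\Lambda=1+\|f\|_\al$ and $\nu_0$ from Lemma \ref{lem:lower}. These determine $\ep_*$, and we then choose $R_0$ with $\|f\|_{\al'}e^{-(\al'-\al)R_0^2}\le\ep_*$. In both cases \eqref{G1} gives \eqref{main}.
\end{proof}

We next iterate \eqref{G2}. By \eqref{G1}, Corollary \ref{cor:W} and \eqref{Sla}, we have $\cS\cK_\ep G\le C\cD\la$ and $\cS\cK_\ep\la\le C\ep^{3-a}\la$. So for small $\ep$ the remainder of the iteration tends to $0$, and
\begin{equation}\label{Neumann}
G\le C_\ep\cD\sum_{i=0}^\infty(C\cS\cK_\ep)^iG_0,\qquad G_0:=w^{-1}+\cS(\jz\la_0).
\end{equation}

\subsection{The bound in $\cW$}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
In case (a) we take $\kappa=\beta/(1+\beta)$ if $\gamma\le-2$, which the assumption on $\gamma$ allows. For every $\gamma$ in this case, $\la\le Cd_x^{-\beta/(1+\beta)}$. By Lemma \ref{lem:smooth}(i), $\cS(\jz\la)\le Cw^{-1}$, and \eqref{G1} gives $G\le C\cD w^{-1}$.

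In case (b), Lemma \ref{lem:smooth}(i) with $\beta=1$ gives $G_0\le Cw^{-1}$. By \eqref{Neumann}, it suffices to show that
\begin{equation}\label{SKw}
\cS\cK_\ep w^{-1}\le C\ep^sw^{-1},\qquad s:=(3-a)/2\in(0,1).
\end{equation}
Write $A_x=A_x(\z)=|\z|N$, so that $w^{-1}=\jz/A_x$. Consider the shells $r/2\le|\eta-\z|<r$ with $r=2^{-i}\ep$. If $r\le c_1A_x$, Lemma \ref{lem:smooth}(ii) bounds the contribution of the shell to $\cK_\ep w^{-1}$ by $C\jz r^{2s}/A_x$. Otherwise \eqref{geo1} bounds it by $C\jz r^{2s-1}\la_0\le C\jz r^sA_x^{s-1}\la_0$. Hence
\[
\cK_\ep w^{-1}\le C\ep^sw^{-1}(1+A_x^s\la_0).
\]
Both $w$ and $A_x$ are constant along characteristics. By H\"older's inequality and Lemma \ref{lem:smooth}(i),
\[
\cS\la_0\le C\big(\cS\la_0^{1/s}\big)^s\le C\big(\cS d_x^{-1/2}\big)^s\le CA_x^{-s}.
\]
This proves \eqref{SKw}.
\end{proof}

\section{$W^{1,p}$ estimates for the derivatives}

\subsection{The integral $I_p$}

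\begin{proof}[Proof of Proposition \ref{prop:Ip}]
For $(y,\omega)\in\Gamma^-$ let $\bar\ell(y,\omega)$ be the length of the chord issuing from $y$, and let $N=|n(y)\cdot\omega|$. Integration along chords gives
\[
I_p(\Om)=\int_{\partial\Om}\int_{n(y)\cdot\omega<0}\bar\ell(y,\omega)\,N^{1-p}\,d\omega\,d\sigma_y.
\]
For fixed $y$, the variable $N$ is uniformly distributed on $(0,1)$ under $d\omega$.

The bound $\bar\ell\le D$ gives finiteness for $p<2$. At almost every boundary point, a convex body contains a tangent ball of some radius $r(y)>0$ \cite{McM}. There $\bar\ell\ge2r(y)N$, and the inner integral diverges for $p\ge3$. This proves (1). At an interior point of a flat piece, $\Om$ contains a half-ball, so $\bar\ell$ is bounded below. This proves (2). In case (3) we have $\bar\ell\le CN^{1/(s-1)}$, which gives the claim.

For (4), write $x=(x',x_3)$ and $t=|y'|$. The defining function takes the same value at $y$ and at $y+\bar\ell\omega$, and the Hessian of $|x'|^s$ is comparable to $|x'|^{s-2}Id$. By Taylor's formula, $N$ is comparable to
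\begin{equation}\label{Taylor}
\bar\ell\,\big[|\omega'|^2(t+\bar\ell|\omega'|)^{s-2}+\omega_3^2\big].
\end{equation}
The bracket is at least $c(t+\bar\ell)^{s-2}$, so $\bar\ell\le C\min\{Nt^{2-s},N^{1/(s-1)}\}$. The integral of this bound over $\partial\Om$ is at most $CN\log(e/N)$ if $s\le4$, and at most $CN^{3/(s-1)}$ if $s>4$. This gives finiteness in the stated range.

Conversely, let $N$ be small and $t\le N^{1/(s-1)}$. Then $|\omega_3|\le CN$, and \eqref{Taylor} gives $N\le C\bar\ell(t+\bar\ell)^{s-2}$. Hence $\bar\ell\ge cN^{1/(s-1)}$ on a part of $\partial\Om$ of area at least $cN^{2/(s-1)}$. So $I_p=\infty$ for $p\ge2+3/(s-1)$. The case $p\ge3$ is covered by (1).
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Since $I_p(\Om)<\infty$, we have $p<3$. Use the norm $\|\jz^{-4}\,\cdot\,\|_{L^p(\Om\times\R^3)}$. By Minkowski's inequality, $\cS$ has norm at most $1/c_0$ and $\cK_\ep$ has norm at most $C\ep^{3-a}$. Moreover $G_0\le w^{-1}+C\la_0$, where $\la_0\in L^p(\Om)$, and
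\[
\|\jz^{-4}w^{-1}\|_{L^p}^p=I_p(\Om)\int_0^\infty\rho^{2-p}(1+\rho)^{-3p}\,d\rho<\infty.
\]
For small $\ep$, \eqref{Neumann} gives $\|\jz^{-4}G\|_{L^p}\le C\cD$. Since $\al>0$, we have $m\le C\jz^{-4}$, and the assertion follows.
\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $f_0=\delta\psi(\z)$, where $\psi$ is smooth and radial, $0\le\psi\le1$, $\psi=1$ on the shell $\Sigma=\{||\z|-1|<\ep\}$, and $\psi=0$ for $||\z|-1|>2\ep$. Given $\vartheta>0$, Lemma \ref{lem:thin} applies when $\ep$ and $\delta$ are small. On $\Om\times\Sigma$ it gives
\begin{equation}\label{shell}
|f-\delta e^{-\nu\tau_-}|\le\vartheta\delta,\qquad \z\cdot\nabla_xf\le-c\delta,
\end{equation}
where the second inequality holds for small $\vartheta$.

{\sc The convex case.} Suppose that $f\in W^{1,p}(\Om\times\R^3)$. Use \eqref{ident} with $k=0$ and $\z\in\Sigma$. Since $f_0$ does not depend on the position, \eqref{shell} gives
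\[
|f(\tilde z_\tau)-f(z_\tau)|\ge c\delta\,|\tau_-(\tilde z)-\tau_-(z)|.
\]
Also $E(\tau)\ge c$. Divide by $|h|$ and let $h\to0$, as in the proof of \eqref{GPsi}. Since $|\nabla_x\tau_-|=1/(|\z|N)$ almost everywhere, we obtain
\[
\frac{c\delta}{N}\le G+\cS\Psi\qquad\text{almost everywhere on }\Om\times\Sigma.
\]
By assumption $G\in L^p(\Om\times B(0,3))$. By \eqref{Psi} with $\ep=1$, $\cS\Psi\in L^p(\Om\times\Sigma)$. Hence $I_p(\Om)<\infty$.

{\sc The non-convex case.} Choose $x_0\in\Om$ such that the open set $V=\{x\mid[x_0,x]\subset\Om\}$ is not all of $\Om$. Since $\Om$ is connected, $V$ has a boundary point $x_1\in\Om$, and $[x_0,x_1]$ contains a point $y\in\partial\Om$. Take $r>0$ such that $B(x_0,3r)$ and $B(x_1,3r)$ lie in $\Om$. Take $x_2\in V$ within $r/4$ of $x_1$, and a point outside $\overline\Om$ within $r/4$ of $y$. Put $l=|x_2-x_0|$ and $\omega_0=(x_2-x_0)/l$.

Let $x\in B(x_2,r)$, and let $\omega$ be close to $\omega_0$. Then $x-t\omega\in B(x_0,3r)$ for $|t-l|\le r$, so $\ell(x,\omega)\notin[l-r,l+r]$. For $x$ near $x_2$ we have $\ell>l+r$. A translate of $[x_0,x_2]$ by a vector $v$ with $|v|<r/2$ passes through the exterior point, so $\ell<l-r$ for $x$ near $x_2+v$.

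Now choose $\vartheta$ small in terms of $r$. By \eqref{shell}, for an open set of $\z$, the function $f(\cdot,\z)$ omits an interval of values on $B(x_2,r)$, and it takes values on both sides of this interval on open sets. This is impossible for a function in $W^{1,1}(B(x_2,r))$: its truncation to the interval would have zero gradient without being constant. Hence $f\notin W^{1,1}_{\rm loc}$.
\end{proof}

\subsection{The logarithm in \eqref{main}}

\begin{proposition}\label{prop:cube}
Let $\Om=(-1,1)^2\times(0,2)$, $B=|\z-\z_*|\sin\theta\cos\theta$ and $e_1=(1,0,0)$. There are arbitrarily small $f_0=f_0(\z)\in C_c^\infty(\R^3)$ whose small solution satisfies
\[
\lip f\big((0,0,s),e_1\big)\ge c\log(1/s)\qquad\text{for all small }s>0.
\]
Since $w$ is continuous and equal to $1/2$ at these points, $f\notin\cW$.
\end{proposition}

\begin{proof}
By \eqref{Carl}, the kernel $k(\z,\eta)$ of $K$ tends to $+\infty$ as $\eta\to\z$. Fix $r<1/4$ with $k(e_1,\cdot)\ge1$ on $B(e_1,r)$. Let $f_0=\delta\psi$, where $0\le\psi\le1$, $\psi$ is supported in $B(e_1,r)\cap\{|\eta_3|<2\ep\}$, and $\psi=1$ on $B(e_1,r/2)\cap\{|\eta_3|<\ep\}$. Given $\vartheta>0$, take $\ep<r/4$ and then $\delta$ so small that Lemma \ref{lem:thin} applies and $\cD\le\vartheta$. Below, $c$ and $C$ do not depend on $\vartheta,\ep,\delta,s$, and $C'$ does not depend on $s$.

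Let $g=(f(\cdot+h,\cdot)-f)/|h|$ with $h=(0,0,|h|)$. By \eqref{ident}, Lemma \ref{lem:thin} and \eqref{Dfinal}, for each $y\in\Om$ and almost every $\eta$,
\[
\limsup_{h\to0}\big|g+E(\tau)\,\nu f_0\,\partial_{y_3}\tau_-\big|\le Cm\big(\vartheta\delta W+\cD\,\cS(\langle\eta\rangle\la_0)\big).
\]
Apply $K$ and evaluate at $\z=e_1$. By Corollary \ref{cor:W}, the first error contributes at most $C\vartheta\delta\la_0(d_y)$. By Lemma \ref{lem:split} with a small splitting parameter, and by \eqref{geo2}, the second contributes at most $\vartheta\delta\la_0(d_y)+C'$.

Take $y=(-t,0,s)$ with $0<t<1$. For $\eta$ in the support of $f_0$, the backward ray leaves through the bottom face or a side face. So $\partial_{y_3}\tau_-\ge0$, and also $E(\tau)\ge c$. If $t\le1/2$ and $\eta_3>4s$, it leaves through the bottom face, and $\partial_{y_3}\tau_-=1/\eta_3$. Integrating in $\eta$, we obtain
\[
\limsup_{h\to0}Kg(y,e_1)\le-c\delta\,\one_{t\le1/2}\log\frac1s+C\vartheta\delta\la_0(d_y)+C'.
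\]
Finally use \eqref{ident} at $z=((0,0,s),e_1)$ with $k=0$. The boundary term vanishes. After division by $|h|$, the expression in braces equals $Kg$ plus terms bilinear in $f$ and $g$. By \eqref{gx}, \eqref{QM} and Corollary \ref{cor:W}, these terms are at most $C\delta\cD\la_0(d_{y,y+h})$. Since $\int_0^1\la_0(d_y)\,dt\le C\log(1/s)$, Fatou's lemma gives
\[
\limsup_{h\to0}g(z)\le-(c-C\vartheta)\,\delta\log(1/s)+C'.
\]
It remains to take $\vartheta$ small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} L. Boudin and L. Desvillettes, \emph{On the singularities of the global small solutions of the full Boltzmann equation}, Monatsh. Math. 131 (2000).

\bibitem{BM} H. Brezis and P. Mironescu, \emph{Gagliardo--Nirenberg inequalities and non-inequalities: the full story}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).

\bibitem{Bri} M. Briant, \emph{Instantaneous filling of the vacuum for the full Boltzmann equation in convex domains}, Arch. Ration. Mech. Anal. 218 (2015).

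\bibitem{CP} C. Cercignani and A. Palczewski, \emph{Existence and uniqueness for nonlinear boundary value problems in kinetic theory}, J. Stat. Phys. 46 (1987).

\bibitem{CK22} H. Chen and C. Kim, \emph{Regularity of stationary Boltzmann equation in convex domains}, Arch. Ration. Mech. Anal. 244 (2022).

\bibitem{CK24} H. Chen and C. Kim, \emph{Gradient decay in the Boltzmann theory of non-isothermal boundary}, Arch. Ration. Mech. Anal. 248 (2024).

\bibitem{Chen} I-K. Chen, \emph{Regularity of stationary solutions to the linearized Boltzmann equations}, SIAM J. Math. Anal. 50 (2018).

\bibitem{CCHS} I-K. Chen, P.-H. Chuang, C.-H. Hsia and J.-K. Su, \emph{A revisit of the velocity averaging lemma: on the regularity of stationary Boltzmann equation in a bounded convex domain}, J. Stat. Phys. (2022), arXiv:2011.00180.

\bibitem{CHK19} I-K. Chen, C.-H. Hsia and D. Kawagoe, \emph{Regularity for diffuse reflection boundary problem to the stationary linearized Boltzmann equation in a convex domain}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019).

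\bibitem{CHK} I-K. Chen, C.-H. Hsia and D. Kawagoe, \emph{On the existence and regularity of weakly nonlinear stationary Boltzmann equations: a Fredholm alternative approach}, arXiv:2501.02419.

\bibitem{CHKS1} I-K. Chen, C.-H. Hsia, D. Kawagoe and J.-K. Su, \emph{Geometric effects on $W^{1,p}$ regularity of the stationary linearized Boltzmann equation}, arXiv:2311.12387.

\bibitem{CHKS2} I-K. Chen, C.-H. Hsia, D. Kawagoe and J.-K. Su, \emph{On the existence and regularity for stationary Boltzmann equation in a small domain}, arXiv:2403.10016.

\bibitem{DHWZ} R. Duan, F. Huang, Y. Wang and Z. Zhang, \emph{Effects of soft interaction and non-isothermal boundary upon long-time dynamics of rarefied gas}, Arch. Ration. Mech. Anal. 234 (2019).

\bibitem{EGKM} R. Esposito, Y. Guo, C. Kim and R. Marra, \emph{Non-isothermal boundary in the Boltzmann theory and Fourier law}, Comm. Math. Phys. 323 (2013).

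\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988).

\bibitem{Gui} J.-P. Guiraud, \emph{Probl\`eme aux limites int\'erieur pour l'\'equation de Boltzmann en r\'egime stationnaire, faiblement non lin\'eaire}, J. M\'ecanique 11 (1972).

\bibitem{GKTT} Y. Guo, C. Kim, D. Tonon and A. Trescases, \emph{Regularity of the Boltzmann equation in convex domains}, Invent. Math. 207 (2017).

\bibitem{Kaw} D. Kawagoe, \emph{$H^s_x$ regularity of solutions to the stationary Boltzmann equation with the incoming boundary condition}, arXiv:2507.18211.

\bibitem{Kim} C. Kim, \emph{Formation and propagation of discontinuity for Boltzmann equation in non-convex domains}, Comm. Math. Phys. 308 (2011).

\bibitem{Lions} P.-L. Lions, \emph{Compactness in Boltzmann's equation via Fourier integral operators and applications I}, J. Math. Kyoto Univ. 34 (1994).

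\bibitem{McM} P. McMullen, \emph{On the inner parallel body of a convex body}, Israel J. Math. 19 (1974).

\bibitem{PW} A. Pulvirenti and B. Wennberg, \emph{A Maxwellian lower bound for solutions to the Boltzmann equation}, Comm. Math. Phys. 183 (1997).

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Wen} B. Wennberg, \emph{Regularity in the Boltzmann equation and the Radon transform}, Comm. Partial Differential Equations 19 (1994).

\bibitem{WW} K.-C. Wu and K.-H. Wang, \emph{H\"older regularity of solutions of the steady Boltzmann equation with soft potentials}, arXiv:2409.12513.

\end{thebibliography}

\end{document}
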